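\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bA}{\mathbf{A}}
\newcommand{\bO}{\mathbf{O}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bTh}{\boldsymbol{\Theta}}\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}\newcommand{\bo}{\mathbf{0}}
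\newcommand{\tr}{\operatorname{tr}}\newcommand{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{A Minimax Formula for Gaussian MIMO Wiretap Channels with Two Eavesdroppers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian MIMO wiretap channel with two non-colluding eavesdroppers is studied. For one eavesdropper, the secrecy capacity is the value of a minimax problem and a Gaussian codebook achieves it. For two, exact results have relied on a parallel structure or on a single worst-case eavesdropper. We assume only that no transmit direction favors both eavesdroppers over the legitimate receiver. Each eavesdropper may beat the receiver in some directions, and the channel matrices need not commute. For all such channels, any numbers of antennas and any SNR, we determine the largest sum of the two equivocations. It is given by a convex-concave minimax formula that contains the single-eavesdropper formula as a special case. This yields the exact secrecy capacity when the eavesdroppers are mirror images of each other, and for asymmetric channels that pass an explicit test. It also yields the capacity, for every channel in the class, when one eavesdropper fades slowly between two equally likely states. The optimal code has one correlated layer for each eavesdropper. In a two-antenna example, the capacity lies strictly between the rate of Gaussian signaling with artificial noise and the worst-case minimax bound.
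\end{abstract}

\section{Introduction}

The Gaussian MIMO wiretap channel with one eavesdropper is well understood. Gaussian signaling is optimal \cite{KW,OH,LS}, and the capacity under a matrix power constraint has a closed form \cite{Bustin}. Under a total power constraint, it is the saddle value of a convex-concave function \cite{KW}. Loyka and Charalambous \cite{LC} based a numerical method on this representation, and further algorithms followed \cite{DLL,MOT}.

A transmitter rarely faces one eavesdropper with one known channel. Once there are two candidates, even the capacity is unknown in general. This is the compound wiretap channel of Liang, Kramer, Poor and Shamai \cite{LKPS}, who solved the case where every eavesdropper is degraded with respect to the receiver. Liu, Prabhakaran and Vishwanath \cite{LPV} solved the case of one receiver and parallel Gaussian channels, using a product of codebooks. Schaefer and Loyka \cite{SL} treated uncertainty sets with a worst-case eavesdropper, and Khisti \cite{Khisti} studied degrees of freedom. In the exact results just listed, the converse considers one eavesdropper at a time. Much of the remaining literature optimizes Gaussian signaling with artificial noise, e.g.\ \cite{LiMa}, which gives an achievable rate only. The case of several non-cooperating eavesdroppers with no dominant one is singled out as open in \cite{KL}.

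This paper gives an exact solution for a class of channels that are neither degraded nor parallel and have no dominant eavesdropper. The class consists of all two-eavesdropper channels in which the receiver is never strictly the weakest of the three terminals, whichever direction the transmitter beams in. We obtain
\begin{itemize}
\item the maximum sum of the two equivocations, for the whole class (Theorem~\ref{th:sum});
\item the secrecy capacity for all mirror-symmetric channels in the class, and for a set of asymmetric channels with non-empty interior (Theorem~\ref{th:cap});
\item the secrecy capacity for the whole class when a single eavesdropper fades slowly between two equiprobable states, a two-state MIMO counterpart of the model in \cite{GLE} (Theorem~\ref{th:fade}).
\end{itemize}
To our knowledge, these are the first exact results for Gaussian MIMO channels with one receiver in which the single-eavesdropper bounds are not tight. We do not solve the general problem: channels outside the class, and static channels that fail the test of Theorem~\ref{th:cap}, remain open.

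The key step is a converse that treats both eavesdroppers at once. We measure how far a code falls short of the Gaussian mutual information. This shortfall turns out to be supermodular when channels are indexed by their Gaussian error covariance. The argument uses an auxiliary observation given which two outputs are independent. That device comes from Ozarow's converse for multiple descriptions \cite{Oz} and its vector version by Wang and Viswanath \cite{WV}, who also match their bounds through KKT multipliers. Our code uses correlated layers in the manner of Marton, which Chia and El Gamal \cite{CE} applied to secrecy with two receivers. We analyze it by random binning as in \cite{YAG}.

Section II describes the model and Section III states the results. The converse is proved in Section IV and achievability in Section V. Section VI treats symmetric and fading channels, and Section VII works out an example.

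\section{Wire-Tap Gaussian MIMO Channel Model}

The channel is
\begin{equation}
\by_i=\bH_i\bx+\bxi_i,\qquad i=1,2,3,
\end{equation}
where $\bx\in\mathbb{R}^m$, the $\bH_i$ are fixed real matrices known to everyone, and $\bxi_i\sim\N(\bo,\bI)$ is independent across time. Terminal 1 is the legitimate receiver. Terminals 2 and 3 are eavesdroppers who do not share their observations. Only the Gram matrices $\bW_i=\bH_i'\bH_i$ matter, where $'$ is transposition. Matrix inequalities are in the positive semi-definite order, rates are in nats, and $j$ always ranges over $\{2,3\}$.

A code of length $n$ has a uniform message $M$ with $e^{O(n)}$ values, a stochastic encoder and a decoder at terminal 1. Every codeword satisfies either a matrix power constraint or a total power constraint:
\begin{equation}
\frac1n\sum_{k=1}^n\bx_k\bx_k'\le\bR\quad(\bR>\bo),\qquad\text{or}\qquad \frac1n\sum_{k=1}^n|\bx_k|^2\le P_T\quad(P_T>0).
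\end{equation}
A pair of equivocations $(E_2,E_3)$ is achievable if some sequence of codes has vanishing error probability and $\liminf H(M|\by_j^n)/n\ge E_j$ for both $j$. Let $E(\bR)$ and $E(P_T)$ be the supremum of $E_2+E_3$ under the two constraints. The secrecy capacity $C_s$ is the supremum of the message rates achievable with $I(M;\by_j^n)/n\to0$ for both $j$. Hence $C_s\le E/2$.

Our standing assumption is
\begin{equation}\label{eq:A}
\bW_1\ge\theta\bW_2+(1-\theta)\bW_3\quad\text{for some }\theta\in[0,1].\tag{A}
\end{equation}
By Yuan's lemma \cite{Yuan}, this is the same as $|\bH_1\bv|\ge\min(|\bH_2\bv|,|\bH_3\bv|)$ for every direction $\bv$. Only the matrix form is used below.

\section{Minimax Representation of Equivocation and Capacity}

For $\bR>\bo$ and $\bW\ge\bo$, put $g(\bW)=\frac12\ln|\bI+\bW\bR|$ and
\begin{align}
f(\bR,\bW)&=g(\bW_1)+g(\bW)-g(\bW_2)-g(\bW_3)
=\frac12\ln\frac{|\bI+\bW_1\bR|\,|\bI+\bW\bR|}{|\bI+\bW_2\bR|\,|\bI+\bW_3\bR|},\\
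\varphi(\bR)&=\min_{\bW\ge\bW_1,\,\bW_2,\,\bW_3}f(\bR,\bW).\label{eq:phi}
\end{align}

\begin{thm}\label{th:sum}
Under \eqref{eq:A}, the maximum sum of equivocations is $E(\bR)=\varphi(\bR)$, and
\begin{equation}\label{eq:minimax}
E(P_T)=\sup_{\bR>\bo,\ \tr\bR\le P_T}\ \ \min_{\bW\ge\bW_1,\,\bW_2,\,\bW_3}f(\bR,\bW).
\end{equation}
\end{thm}

The inner minimization is a determinant maximization problem. The channel $\bW$ leaves an $\N(\bo,\bR)$ input with error covariance $\bD=(\bR^{-1}+\bW)^{-1}$, and $g(\bW)=\frac12\ln(|\bR|/|\bD|)$. Write $\bD_i=(\bR^{-1}+\bW_i)^{-1}$. Then
\begin{equation}\label{eq:maxdet}
\varphi(\bR)=\frac12\ln\frac{|\bD_2|\,|\bD_3|}{|\bD_1|\,|\bD^*|},\qquad
\bD^*=\arg\max\{\ln|\bD|:\ \bo<\bD\le\bD_1,\bD_2,\bD_3\}.
\end{equation}
The objective is strictly concave and Slater's condition holds. Hence $\bD^*$ is unique, and there are multipliers with
\begin{equation}\label{eq:KKT}
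(\bD^*)^{-1}=\bG_1+\bG_2+\bG_3,\qquad \bG_i\ge\bo,\qquad \bG_i(\bD_i-\bD^*)=\bo .
\end{equation}
For any such multipliers, define
\begin{equation}\label{eq:r}
r_j=g(\bW_1)-g(\bW_j)+\tfrac12\ln|\bI+\bG_j(\bD_1-\bD^*)|.
\end{equation}
Call the channel \emph{mirror-symmetric} if an orthogonal matrix $\bO$ with $\bO^2=\bI$ satisfies $\bO\bW_1\bO=\bW_1$ and $\bO\bW_2\bO=\bW_3$.

\begin{thm}\label{th:cap}
Assume \eqref{eq:A}.
\begin{enumerate}
\item[(a)] Under the matrix power constraint, $\min\{r_2,r_3,\frac12\varphi(\bR)\}\le C_s\le\frac12\varphi(\bR)$. Thus $C_s=\frac12\varphi(\bR)$ whenever $r_2,r_3\ge\frac12\varphi(\bR)$.
\item[(b)] If the channel is mirror-symmetric, then $C_s=\frac12\varphi(\bR)$ under every matrix constraint with $\bO\bR\bO=\bR$. Under the total power constraint,
\begin{equation}
C_s=\sup_{\bR>\bo,\ \tr\bR\le P_T}\ \ \min_{\bW\ge\bW_1,\,\bW_2,\,\bW_3}\ \frac14\ln\frac{|\bI+\bW_1\bR|\,|\bI+\bW\bR|}{|\bI+\bW_2\bR|\,|\bI+\bW_3\bR|}.
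\end{equation}
\end{enumerate}
\end{thm}

The next result needs no symmetry. Consider one eavesdropper whose channel is $\bH_2$ or $\bH_3$, each with probability $1/2$. The state is constant over blocks of $L$ channel uses, independent between blocks, and known to the eavesdropper only. Let $C_s^{(L)}$ be the secrecy capacity under the total power constraint.

\begin{thm}\label{th:fade}
Under \eqref{eq:A}, $C_s^{(L)}\le\frac12E(P_T)$ for every $L$, and $C_s^{(L)}\to\frac12E(P_T)$ as $L\to\infty$.
\end{thm}

\begin{remark}
If $\bW_3=\bW_1$, then \eqref{eq:A} holds with $\theta=0$ and $E_3=0$. Formula \eqref{eq:minimax} becomes
\[
\sup_{\bR}\ \min_{\bW\ge\bW_1,\bW_2}\ \frac12\ln\frac{|\bI+\bW\bR|}{|\bI+\bW_2\bR|}.
\]
This is the representation of \cite{KW} used in \cite{LC}, with $\bW$ in the role of their $\bH'\bK^{-1}\bH$.
\end{remark}

\begin{remark}
Problem \eqref{eq:minimax} is convex-concave. Lemma~\ref{lem:concR} shows that $f$ is concave in $\bR$. In the variable $\bSig=\bW^{-1}$, the function $\ln|\bI+\bSig^{-1}\bR|$ is convex, and the constraints become the linear matrix inequalities $\bH_i\bSig\bH_i'\le\bI$.
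\end{remark}

\section{Converse}

Let $(V,\bx^n)$ be any random pair with
\begin{equation}\label{eq:Rhat}
\widehat\bR=\frac1n\sum_{k=1}^n\Ex\{\bx_k\bx_k'\}\le\bR .
\end{equation}
Let $\by_{\bW}^n$ be the output of a channel with Gram matrix $\bW$, and put
\[
J(\bW)=\tfrac1nI(\bx^n;\by_\bW^n),\qquad J_V(\bW)=\tfrac1nI(\bx^n;\by_\bW^n|V).
\]
Then $J(\bW)-J_V(\bW)=I(V;\by_\bW^n)/n$. If $\bW_a\le\bW_b$, the first channel is a degraded version of the second. So $J$, $J_V$ and $J-J_V$ are all non-decreasing in $\bW$.

\begin{prop}\label{pr:conv}
Assume \eqref{eq:A} and \eqref{eq:Rhat}. Then
\begin{equation}\label{eq:conv}
2I(V;\by_1^n)-I(V;\by_2^n)-I(V;\by_3^n)\le n\,\varphi(\bR).
\end{equation}
\end{prop}

The proof rests on three lemmas. For $\bo<\bD\le\bR$, define the \emph{deficit} of the input by
\begin{equation}
d(\bD)=g(\bW)-J(\bW),\qquad \bW=\bD^{-1}-\bR^{-1}.
\end{equation}

\begin{lemma}\label{lem:def}
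The deficit is non-increasing in $\bD$. If $\bD>\bo$, $\bA_2,\bA_3\ge\bo$ and $\bD+\bA_2+\bA_3\le\bR$, then
\begin{equation}\label{eq:super}
d(\bD+\bA_2)+d(\bD+\bA_3)\le d(\bD)+d(\bD+\bA_2+\bA_3).
\end{equation}
\end{lemma}
\begin{proof}
We use a reference model in which $\bx=\bt_0+\bt_2+\bt_3+\be$. The four terms are independent zero-mean Gaussian vectors with covariances $\bR-\bD-\bA_2-\bA_3$, $\bA_2$, $\bA_3$ and $\bD$. The conditional law of $(\bt_0,\bt_2,\bt_3)$ given $\bx$ defines a memoryless channel. Let $P$ be the law of its output when the input is the given $\bx^n$. Let $Q$ be the law of its output when the input is i.i.d.\ $\N(\bo,\bR)$.

Fix a set $S$ with $0\in S\subseteq\{0,2,3\}$. Put $\btau=\sum_{i\in S}\bt_i$ and $\bD_S=\bD+\sum_{j\notin S}\bA_j$. In the reference model, $\bx$ given $\bt_S$ is $\N(\btau,\bD_S)$. By Bayes' rule, the law of $\bt_S$ given $\bx$ has density
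\begin{equation}\label{eq:LR}
\frac{\N(\bx;\btau,\bD_S)}{\N(\bx;\bo,\bR)}
\end{equation}
with respect to its reference marginal. So $\btau$ is a sufficient statistic. Given $\bx$, it is Gaussian with mean $(\bR-\bD_S)\bR^{-1}\bx$ and covariance $\bD_S-\bD_S\bR^{-1}\bD_S$. Equivalently, $\bD_S^{-1}\btau\sim\N(\bW_S\bx,\bW_S)$ with $\bW_S=\bD_S^{-1}-\bR^{-1}$. This is also the law of the sufficient statistic $\bH'\by$ of a channel with Gram matrix $\bW_S$. Therefore
\[
I(\bx^n;\bt_S^n)=nJ(\bW_S).
\]

Put $\bTh=\bR^{-1}(\bR-\widehat\bR)\bR^{-1}\ge\bo$. Averaging over time under the given input,
\[
\Ex\{\bx'\bR^{-1}\bx\}=m-\tr\bR\bTh,\qquad
\Ex\{(\bx-\btau)'\bD_S^{-1}(\bx-\btau)\}=m-\tr\bD_S\bTh .
\]
The logarithm of \eqref{eq:LR} thus has average $g(\bW_S)-\frac12\tr(\bR-\bD_S)\bTh$. The mutual information is $n$ times this average, minus the relative entropy $\mathrm{KL}(P_S\|Q_S)$. Hence
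\begin{equation}\label{eq:dKL}
d(\bD_S)=\tfrac1n\mathrm{KL}(P_S\|Q_S)+\tfrac12\tr(\bR-\bD_S)\bTh .
\end{equation}
Both terms increase with $S$. Since $\bD$, $\bA_2$ and $\bA_3$ are arbitrary, $d$ is non-increasing.

The trace terms cancel in \eqref{eq:super}. Under $Q$ the sequences $\bt_0^n,\bt_2^n,\bt_3^n$ are independent, so
\[
\mathrm{KL}(P_{023}\|Q_{023})+\mathrm{KL}(P_0\|Q_0)-\mathrm{KL}(P_{02}\|Q_{02})-\mathrm{KL}(P_{03}\|Q_{03})
=I(\bt_2^n;\bt_3^n|\bt_0^n)\ge0 .
\]
This proves \eqref{eq:super}.
\end{proof}

\begin{lemma}\label{lem:outer}
Under \eqref{eq:A}, every $\bW\ge\bW_2,\bW_3$ satisfies
\begin{equation}\label{eq:outer}
J(\bW_1)+J(\bW)-J(\bW_2)-J(\bW_3)\le f(\bR,\bW).
\end{equation}
\end{lemma}
\begin{proof}
Let $\bD=(\bR^{-1}+\bW)^{-1}$, so that $\bD\le\bD_2,\bD_3$. Put
\[
\bA_2=\theta(\bD_2-\bD),\qquad \bA_3=(1-\theta)(\bD_3-\bD).
\]
Then $\bD+\bA_j\le\bD_j$, and $\bD+\bA_2+\bA_3=\theta\bD_2+(1-\theta)\bD_3\le\bR$. By \eqref{eq:A} and the operator convexity of the inverse,
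\[
\bD_1\le\big(\theta\bD_2^{-1}+(1-\theta)\bD_3^{-1}\big)^{-1}\le\theta\bD_2+(1-\theta)\bD_3 .
\]
Lemma~\ref{lem:def} now gives
\begin{align*}
d(\bD_2)+d(\bD_3)&\le d(\bD+\bA_2)+d(\bD+\bA_3)\\
&\le d(\bD)+d(\bD+\bA_2+\bA_3)\ \le\ d(\bD)+d(\bD_1),
\end{align*}
which is \eqref{eq:outer}.
\end{proof}

The third lemma shows that noise added by the encoder cannot help. It uses the following known fact \cite{Lamarca,RPD}: for any input $\bx$ with finite second moments, $I(\bx;\bW^{1/2}\bx+\bxi)$ is a concave function of $\bW\ge\bo$. (Its second derivative in a direction $\bB$ is $-\frac12\Ex\tr(\boldsymbol\Phi\bB\boldsymbol\Phi\bB)\le0$, where $\boldsymbol\Phi$ is the conditional covariance of $\bx$ given the output. It suffices to know this for finitely supported inputs, since Lemma~\ref{lem:cont} in the Appendix extends concavity to the rest.)

\begin{lemma}\label{lem:inner}
Under \eqref{eq:A}, every $\bW\ge\bW_2,\bW_3$ satisfies
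$J_V(\bW_1)+J_V(\bW)\ge J_V(\bW_2)+J_V(\bW_3)$.
\end{lemma}
\begin{proof}
Apply the fact above in dimension $nm$ to the law of $\bx^n$ given $V$. It shows that $J_V$ is concave. With \eqref{eq:A} and monotonicity,
\[
J_V(\bW_1)\ge\theta J_V(\bW_2)+(1-\theta)J_V(\bW_3).
\]
Monotonicity alone gives $J_V(\bW)\ge(1-\theta)J_V(\bW_2)+\theta J_V(\bW_3)$. Add the two inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:conv}]
Let $\bW$ attain the minimum in \eqref{eq:phi}. Since $\bW\ge\bW_1$, one of the two terms $I(V;\by_1^n)$ is at most $I(V;\by_\bW^n)$. The left side of \eqref{eq:conv}, divided by $n$, is therefore at most
\[
\big[J(\bW_1)+J(\bW)-J(\bW_2)-J(\bW_3)\big]-\big[J_V(\bW_1)+J_V(\bW)-J_V(\bW_2)-J_V(\bW_3)\big].
\]
The first bracket is at most $\varphi(\bR)$ by Lemma~\ref{lem:outer}. The second is non-negative by Lemma~\ref{lem:inner}.
\end{proof}

\begin{lemma}\label{lem:concR}
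Under \eqref{eq:A}, $f(\cdot,\bW)$ is concave on $\bR>\bo$ for each $\bW\ge\bW_2,\bW_3$. The function $\varphi$ is concave and non-negative.
\end{lemma}
\begin{proof}
Apply \eqref{eq:outer} with $n=2$ to independent Gaussian inputs with covariances $\bR_a$ and $\bR_b$, taking $\bR=(\bR_a+\bR_b)/2$. This gives midpoint concavity, and $f$ is continuous. The function $\varphi$ is a minimum of concave functions over a set that does not depend on $\bR$, so it is concave. It is non-negative by \eqref{eq:conv} with constant $V$.
\end{proof}

Let $\varphi_T$ denote the right side of \eqref{eq:minimax}. Suppose only that $\tr\widehat\bR\le P_T$. Apply Proposition~\ref{pr:conv} with $\bR=\widehat\bR+\epsilon\bI$, and put $\lambda=P_T/(P_T+m\epsilon)$. Lemma~\ref{lem:concR} gives $\varphi(\bR)\le\varphi(\lambda\bR)/\lambda\le\varphi_T/\lambda$. Letting $\epsilon\to0$,
\begin{equation}\label{eq:convT}
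2I(V;\by_1^n)-I(V;\by_2^n)-I(V;\by_3^n)\le n\,\varphi_T .
\end{equation}
Finally, Fano's inequality gives $H(M|\by_j^n)\le I(M;\by_1^n)-I(M;\by_j^n)+o(n)$ for any reliable code. Taking $V=M$ in \eqref{eq:conv} and \eqref{eq:convT}, we obtain
\[
E(\bR)\le\varphi(\bR),\qquad E(P_T)\le\varphi_T .
\]

\section{Achievability}

This section holds for all channels; assumption \eqref{eq:A} is not used.

\subsection{A code with two correlated layers}

The layer $\bu_j$ is the part of the signal that is conceded to eavesdropper $j$. Secrecy from that eavesdropper comes from the rest of the signal.

\begin{prop}\label{pr:ach}
Let $(\bx,\bu_2,\bu_3)$ be jointly Gaussian and independent of the channel noises. Suppose $\bx\sim\N(\bo,\bR)$ and $(\bu_2,\bu_3)$ has a non-singular covariance. Put
\[
\rho_j=I(\bx;\by_1|\bu_j)-I(\bx;\by_j|\bu_j),\qquad \kappa=I(\bu_2;\bu_3|\by_1).
\]
If $s_2,s_3\ge0$ and $s_2+s_3=\kappa$, then $(\rho_2-s_2,\rho_3-s_3)$ is achievable under the matrix constraint $\bR$. Moreover,
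\begin{equation}\label{eq:achC}
C_s\ge\min\{\rho_2,\ \rho_3,\ \tfrac12(\rho_2+\rho_3-\kappa)\}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Quantization.} Replace $\bu_2$ and $\bu_3$ by finite quantizations. Replace $\bx$ by $\lambda$ times its conditional mean on a finite partition, with $\lambda<1$. The new input has second moment strictly below $\bR$.

The numbers $\rho_j$ and $\kappa$ are sums and differences of the finite quantities $I(\bu_2;\bu_3)$, $I(\bx;\by_i)$ and $I(\bu_S;\by_i)$, $S\subseteq\{2,3\}$. These converge as the partitions are refined and $\lambda\to1$, by Lemma~\ref{lem:cont}. So it suffices to treat a finite-valued triple $a=(\bx,\bu_2,\bu_3)$ with $\Ex\{\bx\bx'\}<\bR$.

\emph{Binning.} Fix $\epsilon>0$ and set
\[
b_j=H(\bu_j|\by_1)-s_j,\qquad b_0=H(a|\by_1)-b_2-b_3+2\epsilon .
\]
We have $b_j\ge0$ because $s_j\le\kappa\le H(\bu_j|\by_1)$. Also,
\begin{equation}\label{eq:bS}
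\sum_{j\in S}b_j\le H(\bu_S|\by_1)\qquad\text{for all }S\subseteq\{2,3\},
\end{equation}
with equality for $S=\{2,3\}$. In particular $b_0>0$. Let $a^n$ be i.i.d. Draw independent uniformly random functions
\[
F_0(a^n),\qquad F_2(\bu_2^n),\qquad F_3(\bu_3^n)
\]
of rates $b_0,b_2,b_3$, and write $F=(F_0,F_2,F_3)$.

\emph{Reliability.} Call a sequence $a^n$ typical if, for every $S\subseteq\{2,3\}$,
\[
p(a^n|\by_1^n,\bu_S^n)\ge e^{-n(H(a|\by_1,\bu_S)+\epsilon)}.
\]
The receiver looks for a unique typical sequence with the given value of $F$. The true sequence is typical with probability tending to one.

Consider the wrong typical sequences whose $j$-th layer equals the true one exactly for $j\in S$. There are at most $e^{n(H(a|\by_1,\bu_S)+\epsilon)}$ of them. Each matches $F$ with probability at most $\exp\{-n(b_0+\sum_{j\notin S}b_j)\}$. By \eqref{eq:bS},
\[
b_0+\sum_{j\notin S}b_j=H(a|\by_1)-\sum_{j\in S}b_j+2\epsilon\ge H(a|\by_1,\bu_S)+2\epsilon .
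\]
The average error probability therefore vanishes.

\emph{Secrecy.} Let $\bar\jmath$ be the index of the other eavesdropper. Give eavesdropper $j$ the whole sequence $\bu_j^n$, which determines $F_j$. The remaining indices $(F_0,F_{\bar\jmath})$ have rate $b_0+b_{\bar\jmath}$, and
\begin{align*}
H(a|\by_j,\bu_j)-b_0-b_{\bar\jmath}
&=H(a|\by_j,\bu_j)-H(a|\by_1,\bu_j)-s_j-2\epsilon\\
&=\rho_j-s_j-2\epsilon .
\end{align*}
Apply Lemma~\ref{lem:hash} in the Appendix with $h=n(H(a|\by_j,\bu_j)-\epsilon)$. It shows that a further random function $M_j(a^n)$ of rate at most $\rho_j-s_j-4\epsilon$ is asymptotically uniform and independent of $(F,\by_j^n)$, in variational distance. (If this rate is not positive, take $M_j$ constant.) Choose the shorter of $M_2,M_3$ to be a component of the longer, and call the longer one $M$.

\emph{The code.} By the law of large numbers, $\bx^n$ violates the power constraint with vanishing probability. By averaging, we can fix all the random functions and one value of $F$ so that, conditionally on this value, four quantities tend to zero: the error probability, the violation probability and the two variational distances.

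To send a message, the encoder draws $a^n$ from its conditional law given $F$ and $M$. It transmits $\bx^n$, or zero if that law is undefined or the constraint is violated. Making $M$ exactly uniform, and these replacements, change the joint law by $o(1)$ in variational distance. The code is thus reliable, and
\[
H(M|\by_j^n)\ge H(M_j|\by_j^n)\ge H(M_j)-o(n).
\]
This proves the first claim. For \eqref{eq:achC}, choose $s_2,s_3$ so that both $\rho_j-s_j$ are at least the stated minimum, and take $M_2=M_3=M$.
\end{proof}

\subsection{Choice of variables}

We build the layers from the multipliers in \eqref{eq:KKT}. Let
\begin{equation}
\begin{bmatrix}\bu_2\\ \bu_3\end{bmatrix}=\bB\bx+\bzeta,\qquad
\bB=\begin{bmatrix}\bG_2^{1/2}\\ \bG_3^{1/2}\end{bmatrix},\qquad
\bzeta\sim\N(\bo,\ \bI-\bB\bD^*\bB'),
\end{equation}
with $\bzeta$ independent of $\bx$. The covariance of $\bzeta$ is positive semi-definite because $\bB'\bB=\bG_2+\bG_3\le(\bD^*)^{-1}$.

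The covariance of $(\bu_2,\bu_3)$ is $\bI+\bB(\bR-\bD^*)\bB'\ge\bI$, so it is non-singular. Given $\by_i$, the covariance is $\bI+\bB(\bD_i-\bD^*)\bB'$. By complementary slackness in \eqref{eq:KKT}, the covariance of $\bu_j$ given $\by_j$ is exactly $\bI$. Since $I(\bx;\by_i|\bu_j)=g(\bW_i)-I(\bu_j;\by_i)$, it follows that
\[
\rho_j=g(\bW_1)-g(\bW_j)+h(\bu_j|\by_1)-h(\bu_j|\by_j)=r_j ,
\]
with $r_j$ as in \eqref{eq:r}.

Next, $\bG_1(\bD_1-\bD^*)=\bo$ gives $(\bG_2+\bG_3)(\bD_1-\bD^*)=(\bD^*)^{-1}(\bD_1-\bD^*)$. The covariance of $(\bu_2,\bu_3)$ given $\by_1$ therefore has determinant
\[
|\bI+(\bG_2+\bG_3)(\bD_1-\bD^*)|=|\bD_1|/|\bD^*| .
\]
Using $\kappa=h(\bu_2|\by_1)+h(\bu_3|\by_1)-h(\bu_2,\bu_3|\by_1)$, we get
\begin{equation}\label{eq:match}
r_2+r_3-\kappa=2g(\bW_1)-g(\bW_2)-g(\bW_3)+\frac12\ln\frac{|\bD_1|}{|\bD^*|}=\varphi(\bR).
\end{equation}
Proposition~\ref{pr:ach} now gives $E(\bR)\ge\varphi(\bR)$. A code that meets the matrix constraint $\bR$ has total power at most $\tr\bR$, so $E(P_T)\ge\varphi_T$. Together with Section IV, this proves Theorem~\ref{th:sum}. Theorem~\ref{th:cap}(a) follows from \eqref{eq:achC}, \eqref{eq:match} and $C_s\le E/2$.

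\begin{remark}
Concealing the message from both eavesdroppers at once costs $\kappa$, the dependence between the two layers that remains at the receiver. For parallel channels with independent inputs, the layers can be chosen so that this cost disappears, as in \cite{LPV}. Theorem~\ref{th:sum} shows that no code does better than paying it.
\end{remark}

\section{Symmetric and Fading Channels}

\begin{proof}[Proof of Theorem~\ref{th:cap}(b)]
Let $\bO\bR\bO=\bR$. Then $\bO\bD_1\bO=\bD_1$ and $\bO\bD_2\bO=\bD_3$, and uniqueness gives $\bO\bD^*\bO=\bD^*$. If $(\bG_1,\bG_2,\bG_3)$ solves \eqref{eq:KKT}, so does $(\bO\bG_1\bO,\bO\bG_3\bO,\bO\bG_2\bO)$, and so does their average. For the average, $\bG_3=\bO\bG_2\bO$ and hence $r_2=r_3$. Since $\kappa\ge0$, \eqref{eq:match} gives $r_j\ge\frac12\varphi(\bR)$, and part (a) applies.

For a general $\bR$, symmetry gives $\varphi(\bO\bR\bO)=\varphi(\bR)$. By Lemma~\ref{lem:concR}, replacing $\bR$ by $(\bR+\bO\bR\bO)/2$ does not decrease $\varphi$, and it preserves the trace. The supremum in \eqref{eq:minimax} can thus be taken over symmetric $\bR$, so $C_s\ge\frac12E(P_T)$. The reverse inequality always holds.
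\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fade}]
The blocks form a memoryless wiretap channel whose eavesdropper output includes the state. By the Csisz\'ar--K\"orner formula with an input cost \cite{CK,BB},
\[
C_s^{(L)}=\frac1L\sup\Big\{I(V;\by_1^L)-\tfrac12I(V;\by_2^L)-\tfrac12I(V;\by_3^L)\Big\},
\]
where the supremum is over $(V,\bx^L)$ with $\Ex|\bx^L|^2\le LP_T$. The upper bound is \eqref{eq:convT}.

For the limit, let $V$ be the message of a code of length $L$ from Theorem~\ref{th:sum}. By Fano's inequality, the expression in braces equals $\frac12[H(M|\by_2^L)+H(M|\by_3^L)]-o(L)$. After division by $L$, this can be made arbitrarily close to $\frac12E(P_T)$ for all large $L$.
\end{proof}

\section{Numerical Example}

Let $m=2$, $\bR=\bI$ and
\begin{equation}
\bW_1=\begin{bmatrix}9/2&3/2\\3/2&9/2\end{bmatrix},\qquad
\bW_2=\begin{bmatrix}0&0\\0&6\end{bmatrix},\qquad
\bW_3=\begin{bmatrix}6&0\\0&0\end{bmatrix}.
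\end{equation}
Each eavesdropper hears one transmit antenna, and hears it better than the receiver does. The eigenvalues of $\bW_1$ are $6$ and $3$, so \eqref{eq:A} holds with $\theta=1/2$. Swapping the antennas is a mirror symmetry.

\emph{Capacity.} Any feasible $\bD$ in \eqref{eq:maxdet} has diagonal entries at most $1/7$, and $\bI/7$ is feasible. By Hadamard's inequality, $\bD^*=\bI/7$. Hence
\[
C_s=\tfrac14\ln28\approx0.833 .
\]

\emph{Worst-case bound.} Against either eavesdropper alone, the capacity is $\frac12\sum_i\max(\ln\lambda_i,0)$, where the $\lambda_i$ are the generalized eigenvalues of $(\bI+\bW_1,\bI+\bW_j)$ \cite{Bustin}. They solve $7\lambda^2-44\lambda+28=0$. This gives
\[
\tfrac12\ln\frac{22+12\sqrt2}{7}\approx0.858>C_s .
\]

\emph{Gaussian signaling.} Consider a Gaussian codebook with Gaussian artificial noise. Its usual rate is $\min_j[I(V;\by_1)-I(V;\by_j)]$, with $(V,\bx)$ jointly Gaussian. Let the covariance of $\bx$ be at most $\bI$, with diagonal entries $p,q$ and off-diagonal entry $s$.

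Bound the minimum by the average over $j$. By concavity of $\ln|\cdot|$ and $\bW_1\ge(\bW_2+\bW_3)/2$, the artificial noise does not increase this average. With $u=1+6p$ and $v=1+6q$, both in $[1,7]$, the rate is at most
\[
\frac12\ln\frac{1+\frac92(p+q)+3s+18(pq-s^2)}{\sqrt{uv}}
\le\frac12\ln\frac{\frac12uv+\frac14(u+v)+\frac18}{\sqrt{uv}} .
\]
The last ratio is convex in $(\ln u,\ln v)$, so its maximum is at a corner, namely $u=v=7$. The rate is therefore below $0.696$. The capacity exceeds it by more than $19\%$.

\emph{Asymmetric channels.} Here the multipliers are unique: $\bG_1=\bo$, $\bG_2=\mathrm{diag}(0,7)$ and $\bG_3=\mathrm{diag}(7,0)$. They give
\[
r_2=r_3=\tfrac12\ln\tfrac{11}{2}\approx0.852>\tfrac12\varphi(\bI).
\]
The maximizer $\bD^*$ depends continuously on the channel. The multipliers are bounded by $(\bD^*)^{-1}$, and their limits satisfy \eqref{eq:KKT}. So the test in Theorem~\ref{th:cap}(a) is passed by all nearby channels that obey \eqref{eq:A}, symmetric or not.

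\emph{Stronger eavesdroppers.} Replace the gain $6$ in $\bW_2$ and $\bW_3$ by any larger number, so that \eqref{eq:A} fails. The capacity cannot increase. Proposition~\ref{pr:ach} with $\bu_2=x_2$ and $\bu_3=x_1$ still achieves $\frac14\ln28$. The capacity thus stays the same however clearly each eavesdropper hears its antenna.

\section{Conclusion}

The minimax representation of the MIMO wiretap channel has been extended to two eavesdroppers who never both beat the receiver in the same direction. A single enhanced channel, dominating all three terminals, gives the exact sum of equivocations. It also gives the secrecy capacity in the symmetric, balanced and slowly fading settings. In general, neither the worst-case eavesdropper nor Gaussian signaling with artificial noise gives the right answer. The main remaining questions are the trade-off between the two equivocations away from their maximum sum, and channels where \eqref{eq:A} fails and artificial noise may be needed.

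\section{Appendix}

\subsection{Continuity of mutual information}

\begin{lemma}\label{lem:cont}
Let $\bH$ have $p$ rows, and let $\bxi\sim\N(\bo,\bI)$ be independent of $(V,\bx,\tilde\bx)$. Suppose $\bx$ and $\tilde\bx$ have finite second moments, and put $\delta=\Ex|\bH(\bx-\tilde\bx)|^2/p$. Then
\[
\big|I(\bx;\bH\bx+\bxi|V)-I(\tilde\bx;\bH\tilde\bx+\bxi|V)\big|\le p\ln(1+\sqrt\delta).
\]
Consequently, $I(V;\bH\bx+\bxi)$ is continuous in $\bx$ in mean square, uniformly in $V$.
\end{lemma}
\begin{proof}
We may assume $\delta>0$. Let $\bzeta\sim\N(\bo,\eta\bI)$ be independent of everything else, and put $\be=\bH(\bx-\tilde\bx)$. Adding $\bzeta$ does not decrease differential entropy, so
\[
I(\bx;\bH\bx+\bxi|V)\le I(\bx;\bH\bx+\bxi+\bzeta|V)+\tfrac p2\ln(1+\eta).
\]
The vector $\bH\bx+\bxi+\bzeta$ is the sum of $\bH\tilde\bx+\bxi$ and $\be+\bzeta$, whose noises are independent. Hence
\[
I(\bx;\bH\bx+\bxi+\bzeta|V)\le I(\tilde\bx;\bH\tilde\bx+\bxi|V)+\tfrac p2\ln(1+\delta/\eta).
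\]
Take $\eta=\sqrt\delta$, then exchange $\bx$ and $\tilde\bx$. The last claim follows from $I(V;\by)=I(\bx;\by)-I(\bx;\by|V)$.
\end{proof}

\subsection{Hashing with side information}

The following is a standard form of the leftover hash lemma; see e.g.\ \cite{BB}.

\begin{lemma}\label{lem:hash}
Let $A$ be finite-valued and $B$ arbitrary, with $\Pr\{p(A|B)>e^{-h}\}\le\eta$. Let $T$ be a function of $A$ with at most $e^{\ell}$ values. Let $\psi$ be a uniformly random function into a set of size $N$, and let $U$ be the uniform law on that set. Then
\[
\Ex_\psi\big\|P_{\psi(A),T,B}-U\times P_{T,B}\big\|_1\le2\eta+\sqrt{Ne^{\ell-h}} .
\]
\end{lemma}
\begin{proof}
Let $\tilde p(a|b)$ equal $p(a|b)$ when this is at most $e^{-h}$, and zero otherwise. Replacing $p$ by $\tilde p$ changes the distance by at most $2\eta$.

Fix $b$, and let $\tilde p(k,t|b)$ be the mass of $\{\psi=k,\,T=t\}$. Its mean over $\psi$ is $\tilde p(t|b)/N$. Its variances, summed over $(k,t)$, total at most $\sum_a\tilde p(a|b)^2\le e^{-h}$. Apply the Cauchy--Schwarz inequality to these at most $Ne^\ell$ terms, and average over $b$.
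\end{proof}

\begin{thebibliography}{99}
\bibitem{KW} A. Khisti and G. W. Wornell, ``Secure transmission with multiple antennas---Part II: The MIMOME wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 11, 2010.
\bibitem{OH} F. Oggier and B. Hassibi, ``The secrecy capacity of the MIMO wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 8, 2011.
\bibitem{LS} T. Liu and S. Shamai, ``A note on the secrecy capacity of the multiple-antenna wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 6, 2009.
\bibitem{Bustin} R. Bustin, R. Liu, H. V. Poor and S. Shamai, ``An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.
\bibitem{LC} S. Loyka and C. D. Charalambous, ``An algorithm for global maximization of secrecy rates in Gaussian MIMO wiretap channels,'' arXiv:1504.03725, 2015.
\bibitem{DLL} L. Dong, S. Loyka and Y. Li, ``Algorithms for globally-optimal secure signaling over Gaussian MIMO wiretap channels under interference constraints,'' arXiv:2007.13187, 2020.
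\bibitem{MOT} A. Mukherjee, B. Ottersten and L.-N. Tran, ``On the secrecy capacity of MIMO wiretap channels: Convex reformulation and efficient numerical methods,'' arXiv:2012.05667, 2020.
\bibitem{LKPS} Y. Liang, G. Kramer, H. V. Poor and S. Shamai, ``Compound wiretap channels,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.
\bibitem{LPV} T. Liu, V. Prabhakaran and S. Vishwanath, ``The secrecy capacity of a class of parallel Gaussian compound wiretap channels,'' in \emph{Proc. IEEE ISIT}, 2008.
\bibitem{SL} R. F. Schaefer and S. Loyka, ``The secrecy capacity of compound Gaussian MIMO wiretap channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 10, 2015.
\bibitem{Khisti} A. Khisti, ``Interference alignment for the multiantenna compound wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011.
\bibitem{LiMa} Q. Li and W.-K. Ma, ``Spatially selective artificial-noise aided transmit optimization for MISO multi-Eves secrecy rate maximization,'' \emph{IEEE Trans. Signal Process.}, vol. 61, no. 10, 2013.
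\bibitem{KL} M. Khojastehnia and S. Loyka, ``Comments on `Precoding and artificial noise design for cognitive MIMOME wiretap channels','' arXiv:2010.12938, 2020.
\bibitem{GLE} P. K. Gopala, L. Lai and H. El Gamal, ``On the secrecy capacity of fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 10, 2008.
\bibitem{Oz} L. Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol. 59, no. 10, 1980.
\bibitem{WV} H. Wang and P. Viswanath, ``Vector Gaussian multiple description with individual and central receivers,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 6, 2007.
\bibitem{CE} Y.-K. Chia and A. El Gamal, ``Three-receiver broadcast channels with common and confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 5, 2012.
\bibitem{YAG} M. H. Yassaee, M. R. Aref and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014.
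\bibitem{Yuan} Y. Yuan, ``On a subproblem of trust region algorithms for constrained optimization,'' \emph{Math. Program.}, vol. 47, 1990.
\bibitem{Lamarca} M. Lamarca, ``Linear precoding for mutual information maximization in MIMO systems,'' in \emph{Proc. ISWCS}, 2009.
\bibitem{RPD} G. Reeves, H. D. Pfister and A. Dytso, ``Mutual information as a function of matrix SNR for linear Gaussian channels,'' in \emph{Proc. IEEE ISIT}, 2018.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 3, 1978.
\bibitem{BB} M. Bloch and J. Barros, \emph{Physical-Layer Security}. Cambridge Univ. Press, 2011.
\end{thebibliography}
\end{document}
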